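# A Riemann–Roch theorem for flat connections and 𝒟-modules, with values in algebraic differential characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloch and Esnault proved a Riemann–Roch theorem for the algebraic Chern–Simons classes of a flat connection. These classes see only the generic point of the base. They asked for the optimal theorem, with values in algebraic differential characters, and for a theory of such classes for regular holonomic $\mathcal D$-modules. We answer both questions over $\mathbb C$, with rational coefficients. We prove the formula for all flat logarithmic connections. We also construct Chern–Simons classes for families of $\mathcal D$-modules, regular or irregular, and prove that they commute with proper direct image. For irregular connections on curves we compute the higher Chern–Simons classes of the direct image explicitly.

## 1. Introduction

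### 1.1. The problem and previous results

To a bundle with a connection having logarithmic poles along $Y$, Esnault [E1] attached classes in the groups of algebraic differential characters
$$AD^n(X,\log Y)=\mathbb H^n\bigl(X,\mathcal K^M_n\to\Omega^n(\log Y)\to\dots\to\Omega^{2n-1}(\log Y)\bigr).$$
For a flat bundle $E$ and a smooth projective map $f:X\to S$ of relative dimension $d$, one expects the Chern character of the Gauss–Manin complex to be $(-1)^df_*(c_d(\Omega^1_{X/S})\cdot\operatorname{ch}E)$. This was known after mapping $AD^n$ to each of three coarser theories.

- In rational Chow groups it follows from Grothendieck–Riemann–Roch, as Mumford observed.
- In $H^{2n-1}(S,\mathbb C/\mathbb Q(n))$ it is due to Bismut–Lott [BL] and Bismut [Bi]; see also [DWW].
- At the generic point of $S$ it is the theorem of Bloch–Esnault [BE], which allows logarithmic poles.

In $AD^n$ itself, for $n\ge2$, the only published case I know is that of a product family [E4]. The introduction of [BE] asks for the general logarithmic theorem and for a Chern–Simons theory of regular holonomic $\mathcal D$-modules with its Riemann–Roch theorem. See also [E2, §3] and [E3, 3.2]. For $\mathcal D$-modules, earlier work concerns primary classes [BNT] or the determinant of cohomology and its $\varepsilon$-factors [BBE, Pa, AP, Gr].

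### 1.2. Results

Varieties are smooth and quasi-projective over $\mathbb C$. For a dense open $U\subset S$ put
$$A^n(S|U)=H^{2n}\operatorname{fib}\bigl(R\Gamma(S,\mathbb Q(n))\to R\Gamma(U^{an},\mathbb C)\bigr),\qquad A^n(S)=A^n(S|S),$$
where the arrow is the cycle map from motivic cohomology. There is an exact sequence
$$H^{2n-1}(S,\mathbb Q(n))\to H^{2n-1}(U,\mathbb C)\to A^n(S|U)\to CH^n(S)_{\mathbb Q}\to H^{2n}(U,\mathbb C).\tag{1}$$
A perfect complex $E$ on $S$ with a flat connection over $U$ has classes $\widehat{\operatorname{ch}}_n(E)\in A^n(S|U)$ for $n\geq1$ (§4). We write $\widehat{\operatorname{ch}}=\sum_{n\ge1}\widehat{\operatorname{ch}}_n$.

These are Esnault's classes, in the following sense (Proposition 4.2). The subgroup of $AD^n(S,\log T)_{\mathbb Q}$ with zero curvature maps to $A^n(S|S\smallsetminus T)$, and her Chern character maps to $\widehat{\operatorname{ch}}_n$. The map is **injective** if $S$ is projective, or if $S$ is affine and $n\ge2$.

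The first theorem uses the geometric setting of [BE]. Let $f:X\to S$ be flat and projective of relative dimension $d$. Let $Y=\bigcup Y_i\subset X$ and $T=\bigcup T_j\subset S$ be strict normal crossings divisors with $f^{-1}T\subset Y$, such that
$$\Omega=\Omega^1_X(\log Y)/f^*\Omega^1_S(\log T)$$
is locally free of rank $d$. Let $Z$ be the union of the components of $Y$ not in $f^{-1}T$. Put $U=S\smallsetminus T$, $W=X\smallsetminus Y$, and
$$\theta=\prod_i\operatorname{Td}\mathcal O(Y_i)\Big/\prod_j\operatorname{Td}f^*\mathcal O(T_j).$$
Let $c_d(\Omega,\mathrm{res})$ be T. Saito's top Chern class relative to $Z$ (§2.3).

**Theorem A.** *Let $E$ be a bundle of rank $r$ with a flat connection having logarithmic poles along $Y$. Let $H(E)=Rf_*(\Omega^\bullet\otimes E)$, with its Gauss–Manin connection. For every $n\ge1$, in $A^n(S|U)$,*
$$\widehat{\operatorname{ch}}_nH(E)-r\,\widehat{\operatorname{ch}}_nH(\mathcal O)=(-1)^df_*\bigl[\widehat{\operatorname{ch}}(E)\cdot c_d(\Omega,\mathrm{res})\cdot\theta\bigr]_{n+d}.$$
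*After restriction to $A^n(U)$, the class $\widehat{\operatorname{ch}}_nH(\mathcal O)$ vanishes and*
$$\widehat{\operatorname{ch}}_nH(E)=(-1)^df_*\bigl(\widehat{\operatorname{ch}}_n(E)\cdot c_d(\Omega,\mathrm{res})\bigr).$$

There is no condition on the residues. The factor $\theta$ is invisible at the generic point; it is the correction required by Grothendieck–Riemann–Roch along the singular fibres.

Now let $X\to S$ be smooth of relative dimension $d$. Call a bounded complex $M$ of $\mathcal D_X$-modules *$S$-coherent* if its cohomology is coherent over $\mathcal D_{X/S}$. Every holonomic module is $S$-coherent over a dense open subset of $S$, since by generic smoothness the map is non-characteristic there. By Quillen's theorem, $\omega_{X/S}\otimes M$ is induced from a unique class $\kappa\in K_0(X)$. Put $\tau(M)=\operatorname{ch}(\kappa)\operatorname{Td}(\mathcal T_{X/S})\in CH^*(X)_{\mathbb Q}$.

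**Theorem B.** *Every $S$-coherent $M$ has classes $\operatorname{cs}_n(M)\in A^{d+n}(X)$, for $n\ge1$, with the following properties.*

1. *They are additive, commute with base change on $S$ and with open restriction on $X$, and lift $\tau(M)_{d+n}$. If $X=S$, then $\operatorname{cs}_n=\widehat{\operatorname{ch}}_n$.*
2. *(Riemann–Roch.) If $g:X\to X'$ is a proper morphism of smooth $S$-varieties, then*
$$\operatorname{cs}_n(g_+M)=g_*\operatorname{cs}_n(M).$$
3. *If $E$ is a flat bundle of rank $r$ on $X$, then*
$$\operatorname{cs}_n(E\otimes M)=r\operatorname{cs}_n(M)+\bigl[\widehat{\operatorname{ch}}(E)\cdot\tau(M)\bigr]_{d+n}.$$
4. *Let $E$ be flat with logarithmic poles along a relative strict normal crossings divisor $Z$, and put $E^+=\mathcal D_X\otimes_{\mathcal D_X(\log Z)}E(Z)$. Then*
$$\operatorname{cs}_n(E^+)=\widehat{\operatorname{ch}}_n(E)\cdot c_d(\Omega^1_{X/S}(\log Z),\mathrm{res}).$$

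The last theorem evaluates the direct image of an irregular connection on a curve at the generic point of the base. Fix $n\ge2$, and let $w$ be the class $\mathrm Nw_n$ of [BE].

**Theorem C.** *Let $X$ be a smooth projective curve over a function field $F/\mathbb C$. Let $E$ be a connection on the complement of a finite set $Z$, flat over $\mathbb C$, with arbitrary singularities. Write $E_x$ for its formal meromorphic germ at $x$, and $E_x^s$ for the part of slope $s$. Then $w(E^s_x)\in H^{2n-1}_{dR}(F(x)/\mathbb C)$. For every nonzero rational $1$-form $\nu$ on $X/F$,*
$$\sum_i(-1)^iw\bigl(H^i_{dR}((X\smallsetminus Z)/F,E)\bigr)=-\sum_x\operatorname{ord}_x(\nu)\operatorname{Tr}w(E_x)-\sum_{x\in Z}\sum_s(1+s)\operatorname{Tr}w(E^s_x),$$
*where $\operatorname{Tr}$ is the trace from $F(x)$ to $F$.*

### 1.3. Scope and method

We do not treat torsion, or the non-flat connections with basic curvature that [BE] also allows. When $S$ is projective and $Y=\emptyset$, Theorem A can also be deduced from the first two results in §1.1, because $F^nH^{2n-1}(S)$ contains no nonzero rational class. That argument fails when the base has a boundary.

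The Chern character of a $\mathcal D$-module vanishes above a certain weight, and it does so canonically. This null-homotopy defines $\operatorname{cs}_n$ (§§3–4). The right side of Theorem A is given by a second null-homotopy. Both are local in the analytic topology and linear over the spectrum $K(\mathbb C)$. This forces their difference to be a sum of universal classes of odd degree, and such classes vanish (§§5–6).

Several ideas are borrowed. Secondary classes defined by comparing $K$-theory with cyclic homology go back to Karoubi, and their relation with crystals to Cortiñas. Negative cyclic Chern characters of $\mathcal D$-modules appear in [BNT], and the use of Quillen's theorem in [Pa]. Lemma 5.1 is related to Deligne's patching of local filtrations, used by Iyer and Simpson in their work on canonical extensions (see [IS]). Theorem C follows Laumon's method of stationary phase.

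## 2. Preliminaries

We work with spectra and sheaves of spectra, and all limits are homotopy limits. An element of $\pi_0$ of a fibre is represented by a point together with a null-homotopy of its image.

The cycle map commutes with pullbacks, products, purity isomorphisms and proper pushforwards. So the groups $A^n$, and their versions $A^n_X$ with supports, inherit these operations. They are invariant under affine bundles. By (1), they vanish on flag varieties.

### 2.1. The Chern character

On a complex manifold $X$, let $C(\mathcal O)$ be the Hochschild complex over $\mathbb C$, completed along the diagonal. Its term of degree $q$ is the sheaf of formal functions on $X^{q+1}$ along $X$. The Hochschild–Kostant–Rosenberg (HKR) theorem gives
$$C(\mathcal O)^{hS^1}\simeq\prod_n\Omega^{\ge n}[2n],\qquad C(\mathcal O)^{tS^1}\simeq\mathcal H:=\mathbb C[u^{\pm1}]=\bigoplus_n\mathbb C[2n].$$
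We call $\mathbb C[2n]=\mathbb Cu^{-n}$ the part of weight $n$. The Goodwillie–Jones trace from $K$-theory to negative cyclic homology is multiplicative and natural for $\mathbb C$-linear exact functors. It gives a map $\operatorname{ch}$ from the sheafified $K$-theory of $\mathcal O$ to $\mathcal H$.

On varieties there is an equivalence of presheaves of commutative ring spectra $K_{\mathbb Q}\simeq\bigoplus_nR\Gamma(-,\mathbb Q(n))[2n]$ [CD, §14.2]. Under it, $\operatorname{ch}$ is the sum of the cycle maps. To see this, recall that the topological realization of $K$ is $ku$ [Bl, AH]. By adjunction both maps correspond to ring maps $ku\to\mathbb C[u^{\pm1}]$. As $ku_{\mathbb Q}$ is free on the Bott class, they agree once both are normalized by $c_1=d\log$. Thus
$$\pi_0\operatorname{fib}\bigl(K(S)_{\mathbb Q}\to R\Gamma(U^{an},\mathcal H)\bigr)=\bigoplus_{n\ge1}A^n(S|U).\tag{2}$$

Since $K(\mathbb C)$ is connective and $HC^-(\mathbb C/\mathbb C)=\mathbb C[u]$ has no positive homotopy, we have:

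> **(L)** The ring map $K(\mathbb C)\to\mathbb C[u]$ factors canonically through the rank $K(\mathbb C)\to\mathbb Z$. So all trace maps are $K(\mathbb C)$-linear, with $K(\mathbb C)$ acting on their targets through $\mathbb Z$.

### 2.2. Closed embeddings

For a closed embedding $i:X\to V$ with normal bundle $\mathcal N$, there is a homotopy
$$\operatorname{ch}(i_*G)\simeq\operatorname{ch}(G)\cdot\operatorname{ch}(i_*\mathcal O_X)\tag{3}$$
of $K(\mathbb C)$-linear maps from the $K$-theory sheaf of $X^{an}$ to $i^!\mathcal H$. To construct it, push $G\boxtimes\mathcal O_{\mathbb A^1}$ into the deformation of $V$ to the normal cone. By purity, restriction to either fibre $t=0,1$ is an equivalence on cohomology with supports. On the fibre $\mathcal N$, formula (3) is the projection formula.

The same deformation applies to algebraic $K$-theory. So $i_*$ and (3) together define a map on the fibres (2). This map is $y\mapsto i_*(y\cdot\operatorname{Td}(\mathcal N)^{-1})$, as one checks on $\mathcal N$ from the Chern character of the Koszul complex.

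### 2.3. The relative Euler class

We recall Saito's construction [Sa; BE, Example 2.9], in the notation of Theorem A. Put $Z_I=\bigcap_{i\in I}Z_i$, with $Z_\emptyset=X$. For a presheaf $\Phi$, let $\Phi(X,Z)$ be the total fibre of the cube $I\mapsto\Phi(Z_I)$.

In the total space $\mathbf V$ of $\Omega$, let $\Delta_i\subset\mathbf V|_{Z_i}$ be the locus $\operatorname{res}_{Z_i}=1$. Each $\Delta_I\to Z_I$ is an affine bundle, and the $\Delta_i$ miss the zero section. So for homotopy invariant $\Phi$, a class on $\mathbf V$ supported on the zero section gives a class in $\Phi(\mathbf V,\Delta)\simeq\Phi(X,Z)$.

The motivic Thom class gives $c_d(\Omega,\mathrm{res})$. The Koszul complex gives a canonical lift $\lambda_c\in K(X,Z)$ of $\lambda=\bigoplus_p\Omega^p[-p]$. The Chern character of the Koszul complex gives
$$\operatorname{ch}(\lambda_c)=(-1)^dc_d(\Omega,\mathrm{res})\operatorname{Td}(\Omega^\vee)^{-1}.\tag{4}$$

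The cohomology of $(X,Z)$ is a module over that of $X\smallsetminus Z$. This defines the product
$$A^m(X|W)\times H^{2k}(X,Z;\mathbb Q(k))\to A^{m+k}(X|X_U)$$
used in the theorems. It also shows that $c_1(\mathcal O(Z_i))$ annihilates $c_d(\Omega,\mathrm{res})$, so $\theta$ can be omitted over $U$. Finally, the residue sequences give
$$\theta=\operatorname{Td}(\mathcal T_X-f^*\mathcal T_S-\Omega^\vee).\tag{5}$$

## 3. Cyclic homology of horizontal complexes

Let $P$ be a product of projective spaces, of total dimension $N$. Let $S_{m,l}$ be the $l$-th infinitesimal neighbourhood of the diagonal in $S^{m+1}$. The letter $\Sigma$ runs through this diagram of thickenings, which is simplicial in $m$. Put $\mathcal D_\Sigma=\mathcal D_{P\times\Sigma/\Sigma}$ and $\mathcal D=\mathcal D_{P\times S/S}$. These are sheaves of rings on $P\times S$.

A *horizontal complex* on an open set $V\subset P\times S$ is an object of $\lim_\Sigma\operatorname{Perf}(V,\mathcal D_\Sigma)$, formed with right modules. If $M$ is $S$-coherent on $V$, then $\omega_P\otimes M$ is horizontal, by Taylor expansion along $S$. These definitions make sense algebraically and analytically.

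On $(P\times S)^{an}$, let $C(\mathcal D_\Sigma)$ be the completed Hochschild complex over $\mathbb C$. Its term of degree $q$ consists of the finite order differential operators along $P^{q+1}$ whose coefficients are formal functions on $(P\times\Sigma)^{q+1}$ along the diagonal. Perfect complexes have traces in $C(\mathcal D_\Sigma)^{hS^1}$. Indeed, the sheafified Hochschild homology of perfect complexes agrees on stalks with that of the sheaf of rings, which maps to its completion.

**Lemma 3.1.**

(a) *We have $C(\mathcal D_P)\simeq\mathbb C_P[2N]$, compatibly with products in $P$. The external product $C(\mathcal D_P)\boxtimes C(\mathcal O_\Sigma)\to C(\mathcal D_\Sigma)$ is an equivalence. So is the map $HH(\operatorname{Perf}\mathcal D_P)\to R\Gamma(P^{an},C(\mathcal D_P))$ from algebraic Hochschild homology.*

(b) *The map $\mathcal H\simeq C(\mathcal O_{P\times S})^{tS^1}\to C(\mathcal D)^{tS^1}$ is an equivalence.*

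(c) *The map $\mathrm{pr}_P^{-1}C(\mathcal D_P)\to\lim_\Sigma C(\mathcal D_\Sigma)$ is an equivalence.*

*Proof.* (a) The first assertion is the calculation of Wodzicki and Brylinski [W, Br]. Filter by order. The graded complex has homology $\Omega^*_{T^*P}$, with coefficients polynomial along the fibres. The next differential is the Poisson differential. The symplectic star operator exchanges degrees $q$ and $2N-q$ and turns it into the de Rham differential. Now apply the Poincaré lemma.

This argument uses only the Koszul and Poincaré homotopies in the variables of $T^*P$. It therefore remains valid with coefficients in the formal functions on $\Sigma^{b+1}$. The complex $C(\mathcal D_\Sigma)$ is the diagonal of the bisimplicial sheaf formed from $P^{a+1}\times\Sigma^{b+1}$. So the second assertion follows from the Eilenberg–Zilber theorem. The third follows from Zariski descent and GAGA, applied to the coherent homology sheaves of the graded pieces.

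(b) Let $F_m$ be the order filtration, so that $F_0=C(\mathcal O_{P\times S})$. On the $m$-th graded piece, Connes' operator is the de Rham differential on forms on $T^*P\times S$ of weight $m$ along the fibres. For $m>0$ the Euler vector field shows that it is acyclic. Hence the Tate construction kills each $F_m/F_0$. These complexes have homology in a fixed bounded range of degrees, so the Tate construction commutes with their union.

(c) Pullback along $P\times S\to S$ commutes with limits, because $P$ is a manifold. By (a), it suffices to show that $\lim_\Sigma C(\mathcal O_\Sigma)\simeq\mathbb C_S$.

Let $S_m$ be the formal completion of $S^{m+1}$ along $S$. By HKR, the limit over $l$ is $\prod_i\Omega^i_{S_m}[i]$. In local coordinates, $\Omega^1_{S_\bullet}$ is a sum of copies of $\mathcal O_{S_\bullet}\otimes\mathbb C^{\bullet+1}$. Here $\mathbb C^{\bullet+1}$ is the cosimplicial vector space spanned by the vertices, which is cosimplicially homotopy equivalent to zero. So the totalization of $\Omega^i_{S_\bullet}$ vanishes for $i>0$. For $i=0$ it is the Čech–Alexander resolution of $\mathbb C_S$. ∎

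Put $\mathcal P=\lim_\Sigma C(\mathcal D_\Sigma)^{hS^1}$. Horizontal complexes have traces in $\mathcal P$. Evaluation at $\Sigma=S$ and (b) give a map $\mathcal P\to\mathcal H$. By (c), this map is pulled back from $P$. On $P$ we have $\mathcal P\simeq\mathbb C[u][2N]$, since a circle action on a sheaf concentrated in one degree is trivial.

Fix a point of $K(P)_{\mathbb Q}$ representing $\operatorname{Td}(P)$, and define
$$\rho_n:\mathcal H\to\mathbb C[2N+2n],\qquad x\mapsto(\operatorname{Td}(P)\,x)_{N+n}.$$

**Lemma 3.2.** *On $P$, for $n\ge1$, the composite $\mathcal P\to\mathcal H\to\mathbb C[2N+2n]$ has a $\mathbb C$-linear null-homotopy, unique up to homotopy.*

*Proof.* Let $t\in\pi_{2N}R\Gamma(P,\mathcal H)$ be the image of the generator of $\mathcal P$. Consider the de Rham functor
$$\mathrm{DR}:\operatorname{Perf}\mathcal D_P\to\operatorname{Perf}\mathbb C,\qquad M\mapsto R\Gamma(M\otimes^L_{\mathcal D_P}\mathcal O).$$
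It sends $G\otimes\mathcal D_P$ to $R\Gamma(G)$. The cohomology of $P$ is spanned by Chern characters. By Lemma 3.1(b) and Hirzebruch–Riemann–Roch, $\mathrm{DR}$ therefore acts on periodic cyclic homology as $\int_P\operatorname{Td}(P)\cdot(-)$.

Let $a\in H^{2i}(P)$ with $i<N$. By Lemma 3.1(a), the class $at$ comes from $HC^-_{2N-2i}(\operatorname{Perf}\mathcal D_P)$. Its image under $\mathrm{DR}$ thus comes from $HC^-_{2N-2i}(\mathbb C)=0$. So $\int_Pa\,t\operatorname{Td}(P)=0$.

By Poincaré duality, $t\operatorname{Td}(P)$ is a constant multiple of $u^{-N}$. Its multiples by $\mathbb C[u]$ have weight at most $N$, which proves existence. Uniqueness holds because source and target are sums of even shifts of $\mathbb C_P$, and $P$ has no odd cohomology. ∎

We fix this null-homotopy and pull it back to every $P\times S$.

## 4. The classes and their direct images

Let $V\subset P\times S$ and $U\subset S$ be open, and let $X\subset V$ be any closed subset. Let $\mathfrak M$ be the category of perfect $\mathcal D$-complexes on $V$, supported on $X$ and equipped with a horizontal structure over $V_U$.

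Write $\operatorname{Ind}G=G\otimes_{\mathcal O}\mathcal D$. By Quillen's theorem on filtered rings [Q, §6] and localization, $\operatorname{Ind}$ is an equivalence on $K$-theory with supports. Naturality of the trace gives a commutative diagram
$$\begin{array}{ccccc}
K_X(V)&\xrightarrow{\ \sim\ }&K_X(V,\mathcal D)&\longleftarrow&K(\mathfrak M)\\
\downarrow&&\downarrow&&\downarrow\\
R\Gamma_X(V_U,\mathcal H)&=&R\Gamma_X(V_U,\mathcal H)&\longleftarrow&R\Gamma_X(V_U,\mathcal P).
\end{array}\tag{6}$$
So $M\in\mathfrak M$ determines a point $\kappa$ of $K_X(V)$ and a lift of $\operatorname{ch}\kappa$ to $\mathcal P$. Lemma 3.2 turns this lift into a null-homotopy $h(M)$ of $\rho_n\operatorname{ch}\kappa$. Define
$$\operatorname{cs}_n(M)=\bigl((\operatorname{Td}(P)\kappa)_{N+n},\,h(M)\bigr)\in A^{N+n}_X(V|V_U).$$
This class is additive, and it commutes with base change and open restriction. When $P$ is a point, it is by definition $\widehat{\operatorname{ch}}_n(M)$.

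**Proposition 4.1.** *Let $V\subset P_2\times S$ be open, and let $q:P_1\times V\to V$ be the projection. Then $\operatorname{cs}_n(q_+M)=q_*\operatorname{cs}_n(M)$, compatibly with supports.*

*Proof.* Perfect $\mathcal D_\Sigma$-complexes on $P_1\times V$ form the category $\operatorname{Perf}(\mathcal D_{P_1})\otimes\operatorname{Perf}(V,\mathcal D_\Sigma)$, and $q_+=\mathrm{DR}\otimes\mathrm{id}$. Hence $q_+$ preserves horizontal complexes and satisfies $q_+\operatorname{Ind}=\operatorname{Ind}q_*$. It acts on Hochschild homology by $HH(\mathrm{DR})\otimes\mathrm{id}$.

By Lemma 3.1(a),
$$Rq_*C(\mathcal D_\Sigma)\simeq HH(\operatorname{Perf}\mathcal D_{P_1})\otimes C(\mathcal D_\Sigma),$$
compatibly with the algebraic Künneth formula. So $HH(\mathrm{DR})\otimes\mathrm{id}$ also defines compatible maps $Rq_*\mathcal P\to\mathcal P$ and $Rq_*\mathcal H\to\mathcal H$. We obtain a map from diagram (6) on $P_1\times V$ to diagram (6) on $V$. Its bottom row is induced by a square of sheaves pulled back from $P_2$.

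By the projective bundle theorem, the left column for $P_1\times V$ is a direct sum of copies of the left column for $V$, indexed by certain line bundles $L$ on $P_1$. On such a summand, $K$-theoretic pushforward is multiplication by $\chi(L)$. The map $\int_{P_1}\operatorname{Td}(P_1)\cdot(-)$ is multiplication by $\int\operatorname{Td}(P_1)\operatorname{ch}L$, which is the same number. So the two maps of columns are homotopic, by a homotopy defined over $\operatorname{Spec}\mathbb C$.

This identifies the motivic components of the two classes. Their null-homotopies come from two null-homotopies of one map $Rq_*\mathcal P\to\mathbb C[2\dim P_2+2n]$, both pulled back from $P_2$. On $P_2$ the source is a sum of even shifts of the constant sheaf. Since $P_2$ has no odd cohomology, the two null-homotopies agree. ∎

**Proof of Theorem B(1) and (2).** Choose a closed embedding $i:X\to V$, with $V$ open in some $P\times S$. Apply the construction to $\omega_P\otimes i_+M$, and use purity: $A^{N+n}_X(V)=A^{d+n}(X)$.

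Given $g$ and an embedding $X'\subset V'\subset P'\times S$, embed $X$ diagonally in $P\times P'\times S$. Its image is closed in $V\times P'$. It is also closed in $P\times V'$, since $g$ is proper. Applying Proposition 4.1 to the two projections proves (2). Taking $g=\mathrm{id}$ shows that the classes do not depend on the embedding. Their image in the Chow group is $\tau(M)_{d+n}$, by Grothendieck–Riemann–Roch for $i$. The rest of (1) holds by construction. ∎

**Proposition 4.2.** *The subgroup of $AD^n(S,\log T)_{\mathbb Q}$ with zero curvature maps naturally to $A^n(S|U)$, where $U=S\smallsetminus T$. This map sends Esnault's Chern character of a flat logarithmic connection to $\widehat{\operatorname{ch}}_n$. It is injective if $S$ is projective, or if $S$ is affine and $n\ge2$.*

*Proof.* The map $\mathbb Z(n)\to\mathcal K^M_n[-n]$ is an isomorphism on $H^{2n-1}$ and $H^{2n}$. Hence
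$$AD^n(S,\log T)_{\mathbb Q}=H^{2n}\operatorname{fib}\bigl(R\Gamma(S,\mathbb Q(n))\to R\Gamma(S,\Omega^{[n,2n-1]}(\log T))\bigr).$$
This maps to $\tilde A^n=H^{2n}\operatorname{fib}(R\Gamma(S,\mathbb Q(n))\to R\Gamma(U^{an},\Omega^{<2n}))$, whose subgroup with zero curvature is $A^n(S|U)$.

Comparing with (1), we see that injectivity follows from that of
$$\mathbb H^{2n-1}(S,\Omega^{\ge n}(\log T))\to H^{2n-1}(U,\mathbb C).$$
For projective $S$ this is Deligne's degeneration theorem. For affine $S$ it holds because $2n-1>n$.

To compare the classes, we first extend $\widehat{\operatorname{ch}}_n$ to arbitrary connections. The class $\operatorname{ch}_n$ of a holomorphic bundle lies in $\Omega^{\ge n}[2n]$. Chern–Weil theory, in the form of [E2, §2.2], gives a functorial path in $\Omega^{\ge n}[2n]$ from it to the curvature form of any connection. This defines a class in $\tilde A^n$.

For flat connections, this path and $h$ are both null-homotopies of a map $BGL_r(\mathbb C)^\delta\to\Omega^{\ge n}[2n]$ of stacks on complex manifolds. They agree, because a discrete simplicial manifold has no forms of positive degree.

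Esnault's classes are functorial for all logarithmic connections, and they lift the Chow classes and the curvature forms [E1]. The difference between her class and ours is therefore a natural element of $A^n(S|U)$. By Jouanolou's trick we may assume that $S$ is affine. Then $E$ is the image of an idempotent matrix $e$, and a line of connections joins the given one to $e\circ d$. By homotopy invariance, the difference is pulled back from the variety of idempotents. This is an affine bundle over a Grassmannian, so its group $A^n$ is zero. ∎

## 5. Two rigidity lemmas

Let $X$ be a complex manifold with a strict normal crossings divisor $Z=\bigcup Z_i$. Let $\mathcal L$ be the sheafified $K$-theory of holomorphic bundles with a flat connection having logarithmic poles along $Z$. It is a sheaf of $K(\mathbb C)$-modules.

**Lemma 5.1.** *Let $\mathcal G$ be a complex of sheaves on which $K(\mathbb C)$ acts through $\mathbb Z$. The group of homotopy classes of $K(\mathbb C)$-linear maps $\mathcal L\to\mathcal G$ is*
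$$\prod_J\ \prod_{\alpha\in(\mathbb C\smallsetminus0)^J}H^0_{Z_J}(X,\mathcal G).$$
*This identification commutes with pullback by maps transversal to the strata. The component $J=\emptyset$ is the value on $\mathcal O$.*

*Proof.* Take coordinates $z_i$ ($i\in I$) and $y_j$ at a point, with $Z=\{\prod z_i=0\}$. We use the classical normal form for logarithmic connections [GéL, Og]. In a germ $E$, let $E_\alpha$ be the space of sections that are killed by the $\nabla_{\partial/\partial y_j}$ and have generalized eigenvalues $\alpha_i$ under the $\nabla_{z_i\partial/\partial z_i}$. Then $\bigoplus_\alpha E_\alpha$ is a free graded $\mathbb C[z]$-module, and a homogeneous basis of it is a basis of $E$.

For real $s$, the $E_\alpha$ with $\operatorname{Re}\sum\alpha_i\le s$ therefore generate a subbundle stable under $\nabla$. This filtration is functorial and exact. Its quotients are sums of connections $z^\alpha\otimes V_\alpha$, where $V_\alpha$ is a vector space with commuting nilpotent endomorphisms. By additivity and dévissage [Q], the stalk of $\mathcal L$ is the free $K(\mathbb C)$-module on the rank one germs $z^\alpha$, $\alpha\in\mathbb C^I$.

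Consequently $\mathcal L\otimes_{K(\mathbb C)}\mathbb Z$ is the ordinary sheaf $\pi_0\mathcal L$. The class $[z_j^{\alpha_j}]$ does not depend on the local equation $z_j$, and it equals $1$ off $Z_j$. So
$$\prod_{j\in J}\bigl([z_j^{\alpha_j}]-1\bigr),\qquad \alpha_j\neq0,$$
is a global section supported on $Z_J$. These sections, for $J\subset I$, form a basis of the stalk. Hence $\pi_0\mathcal L=\bigoplus_{J,\alpha}\mathbb Z_{Z_J}$, and the lemma follows by adjunction. ∎

Fix $N$, $d$ and $k$. By a *family* we mean a locally closed $X\subset\mathbb P^N\times S$, smooth over $S$ of relative dimension $d$, with possibly empty divisors $Z_1,\dots,Z_k$ such that each $Z_I$ is smooth over $S$ of codimension $|I|$. A class attached to every family is *natural* if it commutes with base change and with restriction to Zariski open subsets of $X$.

**Lemma 5.2.** (a) *A natural class of odd degree in $H^*(Z_J,\mathbb C)$ is zero.* (b) *If $k=0$, a natural class in $A^m(X)$ is zero.*

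*Proof.* In case (b) take $J=\emptyset$. Let $B\to Z_J$ be an affine bundle with $B$ affine. It suffices to show that the pullback of the class to $B$ vanishes. The family $X_B=X\times_SB$ has a tautological section $x$, and this pullback is the restriction to $x$ of the class of $X_B$.

*Reduction to a linear family.* As $B$ is affine, there is a family of hyperplanes missing $x$. Its complement in $\mathbb P^N\times B$ is a vector bundle with zero section $x$. Shrink $X_B$ to an affine neighbourhood of $x$, contained in this bundle, on which $\mathcal O(Z_i)$ is identified with the pullback of $L_i=x^*\mathcal O(Z_i)$. Then $Z_i$ has an equation $z_i$ with values in $L_i$.

Let $\mathcal X\to B\times\mathbb A^1$ be the deformation to the normal cone of $x$. Its fibre over $t\ne0$ is $\{v:tv\in X_B\}$, and its fibre over $0$ is the relative tangent space. The functions
$$z_i(0)+\frac{z_i(tv)-z_i(0)}{t}$$
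are regular on $\mathcal X$. Along the zero section, their values and vertical differentials do not depend on $t$. So they define a family near the zero section. By homotopy invariance we may replace the fibre $t=1$ by the fibre $t=0$. The latter is a linear space with affine-linear divisors.

*The universal linear family.* Let $Q$ parametrize a point of $\mathbb P^N$, a $d$-plane through it, and a hyperplane missing it. This is an affine bundle over a flag variety. Removing the hyperplane from the $d$-plane gives a vector bundle $\mathcal T$ on $Q$. For $k=0$ our linear family is pulled back from $Q$. Since $A^m(Q)=0$, this proves (b).

In general, consider the vector bundle over $Q\times(\mathbb P^a)^k$ of tuples
$$c_i\in\mathcal O_i(1),\qquad \ell_i\in\operatorname{Hom}(\mathcal T,\mathcal O_i(1)),\qquad c_j=0\text{ for }j\in J.$$
Let $\mathfrak B_a$ be the open set on which the $\ell_i$ with $c_i=0$ are linearly independent. The equations $c_i+\ell_i(v)=0$ define a family near the zero section of $\mathcal T$. The $L_i$ are globally generated, so our linear family is pulled back from $\mathfrak B_a$ for all large $a$.

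Stratify $\mathfrak B_a$ by the set $I=\{i:c_i=0\}$. Each stratum is smooth. It maps to the variety parametrizing a point of $Q$ and the independent hyperplanes $\ker\ell_i$, $i\in I$. That variety is an iterated affine bundle over a flag variety. The fibres of the map are homotopy equivalent to $(\mathbb C^{a+1}\smallsetminus0)^k$.

So no stratum has odd cohomology in degrees at most $2a$. By the Gysin sequences, neither does $\mathfrak B_a$. Taking $a$ large proves (a). ∎

## 6. The local formula

Keep the notation of Theorem A, without assuming that $f$ is proper. Choose a closed embedding $i:X\to V$, with $V$ open in $\mathbb P^N\times S$. The relative de Rham complex is a complex of differential operators, so it induces a perfect $\mathcal D$-complex
$$M(E)=\operatorname{Ind}i_*(\Omega^\bullet\otimes E).$$

Over $U$, local coordinates show that $E^+$ is also equal to $\mathcal D_{X/S}\otimes_{\mathcal D_{X/S}(\log Z)}E(Z)$. The logarithmic Spencer resolution [CN] gives
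$$(\Omega^\bullet\otimes E)\otimes_{\mathcal O}\mathcal D_{X/S}\simeq\omega_{X/S}\otimes E^+[-d].\tag{7}$$
It is a resolution because its symbol complex is the Koszul complex of a regular sequence. Since $E^+$ is a $\mathcal D_X$-module, $M(E)$ is horizontal over $U$. This construction is exact and $\mathbb C$-linear in $E$, commutes with base change, and applies to holomorphic $E$ on analytic open sets.

If $f$ is proper, the direct image of $M(E)$ is $H(E)$. Its connection is the Gauss–Manin connection. Indeed, the natural map $\Omega^\bullet_X(\log Z)\otimes E\to\Omega^\bullet_X\otimes E^+$ respects the filtrations by forms from the base, and by (7) it is a quasi-isomorphism on the graded pieces.

**Proposition 6.1.** *In $A^{d+n}(X|X_U)$,*
$$\operatorname{cs}_nM(E)-r\operatorname{cs}_nM(\mathcal O)=(-1)^d\bigl[\widehat{\operatorname{ch}}(E)\cdot c_d(\Omega,\mathrm{res})\cdot\theta\bigr]_{d+n}.$$

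*Proof.* Filter the de Rham complex by degree. Additivity identifies the point $\kappa$ attached to $M(E)$ with $i_*(E\cdot\lambda)$. This identification is $K(\mathbb C)$-linear in $E$, and it holds both algebraically and on analytic open sets.

On $X_U^{an}$, consider the map of sheaves
$$a:\mathcal L\to i^!\mathcal H,\qquad a(E)=\operatorname{ch}i_*(E\cdot\lambda)-\operatorname{rank}(E)\operatorname{ch}i_*\lambda.$$
Both terms are $K(\mathbb C)$-linear, by (L). We construct two $K(\mathbb C)$-linear null-homotopies of $\rho_na$.

The first comes from the horizontal structure:
$$h_1(E)=h(M(E))-\operatorname{rank}(E)\,h(M(\mathcal O)).$$
It is a null-homotopy of maps of sheaves, because the trace to $\mathcal P$ and the null-homotopy of Lemma 3.2 are defined on the level of sheaves.

For the second, formula (3) gives
$$a\simeq(\operatorname{ch}-\operatorname{rank})\cdot\operatorname{ch}(\lambda)\operatorname{ch}(i_*\mathcal O).$$
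Let $j:W\to X_U$ be the inclusion. On $W$, the sheaf $\mathcal L$ is the constant sheaf $K(\mathbb C)$. So (L) gives a null-homotopy of $\operatorname{ch}-\operatorname{rank}:\mathcal L\to Rj_*\mathcal H$. The class $\lambda_c$ lifts $\operatorname{ch}(\lambda)$ to $j_!\mathcal H$, which is a module over $Rj_*\mathcal H$. Their product is a null-homotopy of $a$. Applying $\rho_n$ gives $h_2$.

The difference $h_1-h_2$ is a $K(\mathbb C)$-linear map
$$\delta:\mathcal L\to i^!\mathbb C[2N+2n-1]=\mathbb C_{X_U}[2d+2n-1].$$
By Lemma 5.1 and purity, it is determined by classes
$$\delta_{J,\alpha}\in H^{2d+2n-1-2|J|}(Z_J\cap X_U,\mathbb C).$$

The construction of $\delta$ applies to any family in the sense of §5. It uses the functor $M$, the trace maps, the null-homotopy pulled back from $\mathbb P^N$, the deformation to the normal cone, and $\lambda_c$. Each of these commutes with base change and open restriction. So the $\delta_{J,\alpha}$ are natural classes of odd degree, and they vanish by Lemma 5.2(a). Hence $h_1\simeq h_2$.

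Now evaluate on the given algebraic connection $E$. The left side of the proposition is represented by the point $i_*((E-r)\lambda)$ of $K_X(V)$, together with $h_1(E)$. We may replace $h_1$ by $h_2$.

Under (2), the point $E-r$ with the null-homotopy of $\operatorname{ch}-\operatorname{rank}$ on $W$ represents $\widehat{\operatorname{ch}}(E)$. This is because, when $P$ is a point, the trace from $K(\mathbb C)$ to $\mathcal P=\mathbb C[u]$ is the map in (L). By §2.2, our class is therefore the component of weight $d+n$ of
$$\widehat{\operatorname{ch}}(E)\operatorname{ch}(\lambda_c)\operatorname{Td}(\mathcal N)^{-1}\operatorname{Td}(\mathbb P^N)=\widehat{\operatorname{ch}}(E)\operatorname{ch}(\lambda_c)\operatorname{Td}(\mathcal T_X-f^*\mathcal T_S).$$
Equations (4) and (5) finish the proof. ∎

**Proof of Theorem B(4).** By Lemma 5.2(b), $\operatorname{cs}_n(\mathcal O_X)=0$ for every smooth $X\to S$. The module $\mathcal O^+=\mathcal O(*Z)$ has a filtration whose quotients are the direct images of the $\mathcal O_{Z_I}$. So $\operatorname{cs}_n(\mathcal O^+)=0$, by B(1) and B(2). Now apply Proposition 6.1 with $T=\emptyset$. The factor $\theta$ drops out by §2.3, and the sign cancels against the shift in (7). ∎

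**Proof of Theorem A.** Take $V=\mathbb P^N\times S$, and push Proposition 6.1 forward to $S$ by Proposition 4.1. This gives the first formula. Over $U$ we have just shown that $\operatorname{cs}_nM(\mathcal O)=0$, so $\widehat{\operatorname{ch}}_nH(\mathcal O)=0$. The factor $\theta$ can be omitted there by §2.3. ∎

**Proof of Theorem B(3).** Choose a point $\kappa$ of $K(X)$ and a path in $K(X,\mathcal D_{X/S})$ from $\operatorname{Ind}\kappa$ to $\omega_{X/S}\otimes M$. For a flat bundle $E$ there is a natural isomorphism $E\otimes\operatorname{Ind}G\cong\operatorname{Ind}(E\otimes G)$. So the path identifies $\omega_{X/S}\otimes E\otimes M$ with $\operatorname{Ind}(E\cdot\kappa)$. This identification is $K(\mathbb C)$-linear in $E$ and holds on analytic open sets.

Repeat the proof of Proposition 6.1 with $Z=\emptyset$, with $\kappa$ in place of $\lambda$, and with $\omega_P\otimes i_+(E\otimes M)$ in place of $M(E)$. By Lemma 5.1, the map $\delta$ is now determined by its value on $\mathcal O$. That value is zero, because there both $h_1$ and $h_2$ are the tautological null-homotopy of a point minus itself. The last step of the proof then gives $[\widehat{\operatorname{ch}}(E)\operatorname{ch}(\kappa)\operatorname{Td}(\mathcal T_{X/S})]_{d+n}$. ∎

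## 7. Irregular connections on curves

We prove Theorem C. For a flat connection over a field, with matrix $A$, the class $w$ is a fixed nonzero multiple of the de Rham class of $\operatorname{Tr}A^{2n-1}$. It is additive, vanishes in rank one, and commutes with finite traces [BE, (3.24)]. Positive even powers of $A$ have trace zero, so
$$w(G\otimes G')=\operatorname{rank}(G')\,w(G)+\operatorname{rank}(G)\,w(G').$$
We may extend $F$ finitely, since this is injective on de Rham cohomology.

**Formal germs.** Let $G$ be a flat connection over $F((z))$. We use the Levelt–Turrittin theorem for flat connections [BBE]; see also [E3, proof of 2.4]. After a finite extension of $F$, the constituents of $G$ relative to $F$ are absolutely irreducible. Each is induced from a rank one connection $e^\varphi t^\alpha$ over $F((t))$, where $t^e=z$, and flatness forces $\alpha\in\mathbb C$.

Such a constituent $I$ is thus flat over $\mathbb C$, and $w(I)=0$. If $I\subset G$, the space $R$ of relative homomorphisms $I\to G$ is a flat connection over $F$, and $R\otimes I$ is a flat subconnection of $G$. Therefore $G$ has a filtration with quotients $R\otimes I$, and
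$$w(R\otimes I)=\operatorname{rank}(I)\,w(R)\in H^{2n-1}_{dR}(F/\mathbb C).$$
This proves the first assertion of the theorem. It also shows that $w(G)=0$ if $G$ is absolutely irreducible relative to $F$.

Let $\mathfrak F$ be the local Fourier transform from $0$ to $\infty$ [BE2, GaL]. It is exact, preserves absolute irreducibility, and multiplies the rank of a connection of slope $s$ by $1+s$. It is given by microlocalization, so it commutes with the derivations of $F$. Thus $\mathfrak F(R\otimes I)=R\otimes\mathfrak FI$, and
$$w(\mathfrak FG)=\sum_s(1+s)\,w(G^s).\tag{8}$$

**Reduction to $\mathbb P^1$.** The residue theorem applied to $w(E)\wedge d\log(\nu'/\nu)$ shows that the right side of the formula does not depend on $\nu$. Adding a point $x$ to $Z$ changes both sides by $-\operatorname{Tr}w(E_x)$.

Both sides are unchanged under direct image by a finite map $g$ that is étale outside $Z=g^{-1}g(Z)$. Indeed, at a rational point of ramification index $e$, direct image multiplies $w$ by $e$ and divides slopes by $e$, and
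$$e(\operatorname{ord}\nu+1+s/e)=\operatorname{ord}g^*\nu+1+s.$$
So we may assume that $X=\mathbb P^1$, that $\nu=dz$, and that $Z$ is a nonempty subset of $\mathbb A^1(F)$.

**The Fourier transform at zero.** Let $M=\Gamma(\mathbb A^1\smallsetminus Z,E)$, and let $M_k$ consist of the sections with pole order at most $k$ at $\infty$. Put $\xi=\nabla_{\partial/\partial z}$.

The module $M_{-1}$ is finitely generated over $F[\xi]$. To see this, choose a coherent extension $L$ of $E(-\infty)$ across $Z$ that generates the meromorphic extension as a $\mathcal D$-module near $Z$ and has $H^1(L)=0$. Put $L_k=L+\xi L+\dots+\xi^kL$. For $k\ge1$, the map $\xi:L_k/L_{k-1}\to L_{k+1}/L_k$ is a surjection of torsion sheaves. So $\Gamma(L_1)$ generates $M_{-1}$.

The module $M_{-1}$ is stable under $\xi z$ and under the derivations of $F$. The operator $\xi$ is injective on it, and $M/M_{-1}$ is $\xi$-power torsion. Thus $M_{-1}$ is a flat bundle on the $\xi$-line with a logarithmic pole at $0$. On $\xi\ne0$ it agrees with the Fourier transform $\widehat M$.

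The de Rham complex $H$ of $E$ on $\mathbb P^1\smallsetminus Z$ is $\xi:M_0\to M_{-2}$. Both $M_0/M_{-1}$ and $M_{-1}/M_{-2}$ are the fibre $E|_\infty$. In the Grothendieck group of flat connections over $F$, therefore,
$$[M_{-1}/\xi M_{-1}]=2[E|_\infty]-[H].$$
So the formal germ of $\widehat M$ at $\xi=0$ has class $2w(E_\infty)-w(H)$.

**The Fourier transform at infinity.** Since $E$ is smooth at $\infty$, the stationary phase theorem [GaL] identifies the germ of $\widehat M$ at $\xi=\infty$ with $\bigoplus_{x\in Z}\mathfrak F(E_x)$, up to a rank one twist of each summand. The identification is the natural map to the microlocalizations, so it commutes with the derivations of $F$. By (8), this germ has class $\sum_{x\in Z}\sum_s(1+s)w(E_x^s)$.

Finally, $w(\widehat M)$ lies in
$$H_{dR}^{2n-1}(F[\xi^{\pm1}])=H_{dR}^{2n-1}(F)\oplus H_{dR}^{2n-2}(F)\,d\log\xi,$$
so its constant terms at $0$ and $\infty$ agree. Hence
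$$w(H)=2w(E_\infty)-\sum_{x\in Z}\sum_s(1+s)\,w(E^s_x).$$
This is Theorem C for $\nu=dz$. ∎

## References

- [AH] B. Antieau, J. Heller, *Some remarks on topological K-theory of dg categories*, arXiv:1709.01587.
- [AP] T. Abe, D. Patel, *On a localization formula of epsilon factors via microlocal geometry*, Ann. K-Theory 3 (2018).
- [BBE] A. Beilinson, S. Bloch, H. Esnault, *ε-factors for Gauss–Manin determinants*, Mosc. Math. J. 2 (2002).
- [BE] S. Bloch, H. Esnault, *A Riemann–Roch theorem for flat bundles, with values in the algebraic Chern–Simons theory*, Ann. of Math. 151 (2000).
- [BE2] S. Bloch, H. Esnault, *Local Fourier transforms and rigidity for D-modules*, Asian J. Math. 8 (2004).
- [Bi] J.-M. Bismut, *Eta invariants, differential characters and flat vector bundles*, Chinese Ann. Math. B 26 (2005).
- [BL] J.-M. Bismut, J. Lott, *Flat vector bundles, direct images and higher real analytic torsion*, J. Amer. Math. Soc. 8 (1995).
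- [Bl] A. Blanc, *Topological K-theory of complex noncommutative spaces*, Compos. Math. 152 (2016).
- [BNT] P. Bressler, R. Nest, B. Tsygan, *Riemann–Roch theorems via deformation quantization I, II*, Adv. Math. 167 (2002).
- [Br] J.-L. Brylinski, *A differential complex for Poisson manifolds*, J. Differential Geom. 28 (1988).
- [CD] D.-C. Cisinski, F. Déglise, *Triangulated Categories of Mixed Motives*, Springer, 2019.
- [CN] F. Calderón-Moreno, L. Narváez-Macarro, *Dualité et comparaison sur les complexes de de Rham logarithmiques par rapport aux diviseurs libres*, Ann. Inst. Fourier 55 (2005).
- [DWW] W. Dwyer, M. Weiss, B. Williams, *A parametrized index theorem for the algebraic K-theory Euler class*, Acta Math. 190 (2003).
- [E1] H. Esnault, *Algebraic differential characters*, Progr. Math. 171 (2000).
- [E2] H. Esnault, *Algebraic theory of characteristic classes of bundles with connection*, arXiv:math/9801086.
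- [E3] H. Esnault, *Characteristic classes of flat bundles and determinant of the Gauss–Manin connection*, Proc. ICM 2002, arXiv:math/0206139.
- [E4] H. Esnault, *A remark on an algebraic Riemann–Roch formula for flat bundles*, arXiv:alg-geom/9701015.
- [GaL] R. García López, *Microlocalization and stationary phase*, arXiv:math/0307366.
- [GéL] R. Gérard, A. Levelt, *Sur les connexions à singularités régulières dans le cas de plusieurs variables*, Funkcial. Ekvac. 19 (1976).
- [Gr] M. Groechenig, *Higher de Rham epsilon factors*, arXiv:1807.03190.
- [IS] J. Iyer, C. Simpson, *Torsion of extended Chern–Simons classes for canonical extensions of flat bundles*, arXiv:2608.20877.
- [Og] A. Ogus, *On the logarithmic Riemann–Hilbert correspondence*, Doc. Math., extra volume (2003).
- [Pa] D. Patel, *De Rham ε-factors*, Invent. Math. 190 (2012).
- [Q] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341 (1973).
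- [Sa] T. Saito, *ε-factor of a tamely ramified sheaf on a variety*, Invent. Math. 113 (1993).
- [W] M. Wodzicki, *Cyclic homology of differential operators*, Duke Math. J. 54 (1987).
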